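\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand\la{{\lambda}}
\newcommand\ka{{\kappa}}
\newcommand\al{{\alpha}}
\newcommand\be{{\beta}}
\newcommand\si{{\sigma}}
\newcommand\ep{{\varepsilon}}
\newcommand\bS{{\mathbf S}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Sigma functions, roots of unity and the $q$-Somos 4 recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the bilinear form of the $q$-discrete Painlev\'e I equation at every root of unity. If $q^4$ has order $N$ then, up to explicit roots of unity, each subsequence of step $N$ is a product of $N$ autonomous Somos 4 sequences attached to a single curve. The general solution is therefore a product of $N$ Weierstrass sigma functions, and the case $q=1$ is a theorem of Hone. For a family of $q$-difference recurrences of order $2g+2$, we obtain the general solution at roots of unity in terms of theta-functions of a hyperelliptic curve of genus $g$. We also give a Hankel determinant formula in the fourth order case, valid for all $q$, and show that the product formula fails when $q$ is not a root of unity.
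\end{abstract}

\section{Introduction}

Put $q=1$ in the sequence of polynomials
\beq
1,\ 1,\ 1,\ 1,\ 2,\ 2q+1,\ 2q^3+q^2+4,\ \ldots
\label{polys}
\eeq
and you get the Somos 4 sequence $1,1,1,1,2,3,7,\ldots$, which comes from an elliptic curve. Now put $q=e^{\pi i/4}$ instead, and keep every other term:
\beq
1,\ 1,\ 2,\ 4+q^2+2q^3,\ 15-4q+4q^3,\ \ldots .
\label{eighth}
\eeq
Where do these numbers come from? We shall see that they are the termwise product of {\it two} solutions of the ordinary Somos 4 recurrence, and that something similar happens at every root of unity.

The polynomials (\ref{polys}) are generated by
\beq
\tau_{n+2}\tau_{n-2}=\al q^n\,\tau_{n+1}\tau_{n-1}+\be\,\tau_n^2
\label{qbil}
\eeq
with $\al=\be=1$ and $\tau_{-2}=\cdots=\tau_1=1$. In terms of $f_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$, this is the $q$-discrete Painlev\'e I equation (qdPI)
\beq
f_{n+1}f_n^2f_{n-1}=\al q^nf_n+\be .
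\label{qdpi}
\eeq
Throughout, $\al,\be,q$ are non-zero complex numbers, and a {\it solution} means a sequence indexed by $\Z$ with no zero terms.

The autonomous case was solved by Hone \cite{poster,blms}, and we need his result in the following form (see also \cite{somos5}). For a solution of
\beq
s_{m+2}s_{m-2}=a\,s_{m+1}s_{m-1}+b\,s_m^2,\qquad a\neq0,
\label{bil}
\eeq
put $\phi_m=s_{m+1}s_{m-1}/s_m^2$. Then
\beq
J=\phi_m\phi_{m+1}+a\left(\phi_m^{-1}+\phi_{m+1}^{-1}\right)+b\,\phi_m^{-1}\phi_{m+1}^{-1}
\label{inv}
\eeq
is independent of $m$, and it determines a curve $E:\ y^2=4x^3-g_2x-g_3$ through
\beq
\la=\frac{J^2-4b}{12a},\qquad g_2=12\la^2-2J,\qquad g_3=4\la^3-g_2\la-a .
\label{curve}
\eeq
If $E$ is non-singular then $s_m=AB^m\si(z+m\ka)/\si(\ka)^{m^2}$ for constants $A,B$, where
\beq
\wp(\ka)=\la,\qquad \wp(z)=\la-\phi_0,\qquad \wp'(z)\wp'(\ka)=\phi_0^2(\phi_1-\phi_{-1}).
\label{points}
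\eeq
Our main result extends this from $q=1$ to all roots of unity.

\statement{Theorem 1}{Suppose that $q^4$ is a primitive $N$th root of unity, and set
$$
\ep=q^{N^2},\qquad e(m,r)=N\binom{m+1}{3}+r\binom{m}{2}.
$$
For every solution of (\ref{qbil}) and every $r\in\Z$, there are $N$ solutions $s^{(r,j)}$ of the autonomous recurrence (\ref{bil}) with $a=\al^N$, $b=\be^N$ such that
\beq
\tau_{Nm+r}=\ep^{-e(m,r)}\prod_{j=1}^N s^{(r,j)}_m\qquad (m\in\Z).
\label{product}
\eeq
All the factors, for all $r$ and $j$, have the same invariant $J$, and so the same curve $E$ and the same $\ka$. Whenever $E$ is non-singular, as it is for generic initial data,
\beq
\tau_{Nm+r}=\ep^{-e(m,r)}A_rB_r^{\,m}\prod_{j=1}^N\frac{\si(z_{r,j}+m\ka)}{\si(\ka)^{m^2}},
\label{form}
\eeq
where
$$
A_r=\frac{\tau_r}{\prod_j\si(z_{r,j})},\qquad
B_r=\frac{\tau_{r+N}}{\tau_r}\prod_j\frac{\si(\ka)\si(z_{r,j})}{\si(z_{r,j}+\ka)} .
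$$}

Note that $\ep^4=1$, and that $\ep=1$ if $q$ has odd order. Everything in (\ref{form}) is determined explicitly by the initial data. The pairs $(\phi_0,\phi_1)$ belonging to the $N$ factors are the joint eigenvalues of two commuting $N\times N$ matrices, given in (\ref{initial}) below, and then (\ref{inv})--(\ref{points}) supply the curve and the points on it.

For the sequence (\ref{eighth}) we have $N=2$, $r=0$, $a=b=1$, and the power of $\ep$ is trivial. Both factors may be started from $s_{-1}=s_0=1$, with
$$
(\phi_0,\phi_1)=\Big(1-q-2q^2-2q^3,\ \frac{3-2q-q^2}{2}\Big)
\quad\mbox{and}\quad
\Big(3-q-q^2+3q^3,\ \frac{1+q^2+2q^3}{4}\Big)
$$
respectively. Their common invariant is $J=1-4q-3q^2+2q^3$.

Hone's theorem has been extended to autonomous recurrences of higher order, including Somos 5 \cite{somos5} and Somos 6 \cite{fh}. Theta-function solutions are also known for autonomous cluster integrable systems, by work of Fock \cite{fock} and of Bershtein, Gavrylenko and Marshakov \cite{bgm}. For $|q|\neq1$ there are families of solutions built from series of Nekrasov functions \cite{bgm,bs}. At roots of unity, Joshi and Roffelsen \cite{jr} have constructed a first integral of qdPI and conjectured that its level curves have genus one, which fits the description of integrable maps by Halphen surfaces \cite{ct}. We are not aware of an earlier formula for the general tau-function at roots of unity, or of the factorization (\ref{product}).

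Theorem 1 is proved in the next two sections. Section 4 gives an analogue in every genus, and Section 5 deals with other values of $q$.

\section{Difference operators and integrability}

The first part of the argument works equally well for
\beq
\tau_{n+p}\tau_{n-p}=\al q^n\,\tau_{n+k}\tau_{n-k}+\be\,\tau_n^2,\qquad 0<k<p,\quad \gcd(p,k)=1 .
\label{kbil}
\eeq
(If $p$ and $k$ have a common factor, the recurrence decouples into recurrences of this type.) We encode (\ref{kbil}) in a pair of $q$-commuting operators. This is a $q$-periodic closure of the factorization chain for Jacobi operators, of the kind studied by Spiridonov, Vinet and Zhedanov \cite{svz}. The idea that such a closure yields commuting operators at roots of unity is taken from the work of Skorik and Spiridonov on Schr\"odinger operators \cite{ss}.

Let $S$ be the shift, $(S\psi)_n=\psi_{n+1}$, and identify each sequence with the operator of multiplication by it. Fix a logarithm of $q$, so that its rational powers are defined, and put
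$$
d=p-k,\qquad \rho=q^{-p^2/d^2},\qquad Q=\rho^d,\qquad \mu_n=q^{pn/d+p/2}.
$$
Thus $Q\mu_{n+p}=\mu_n$ and $\mu_{n+d}=q^p\mu_n$. Given a solution of (\ref{kbil}), define
$$
a_n=\al q^n\mu_{n+p}\,\frac{\tau_{n+k}\tau_{n+d}}{\tau_n\tau_{n+p}},\qquad
b_n=\mu_n\,\frac{\tau_{n-p}\tau_{n+d}}{\tau_n\tau_{n-k}},
$$
$$
Y=\rho^n(S^p+a_nS^k),\qquad Z=(S^{-k}+b_nS^{-p})\rho^{-n}.
$$
The product $X=ZY$ is the Jacobi operator
\beq
X=S^d+v_n+c_nS^{-d},\qquad v_n=a_{n-k}+b_n,\qquad
c_n=b_na_{n-p}=\al q^{(2p+d)n/d}\,\frac{\tau_{n+d}\tau_{n-d}}{\tau_n^2}.
\label{jacobi}
\eeq

\statement{Lemma 2}{These operators satisfy $ZY=QYZ$. Moreover, there is a sequence $h_n\neq0$ such that the adjoint $L^*=hL^Th^{-1}$ satisfies $Y^*=\gamma Z$ for a constant $\gamma\neq 0$. In particular $X^*=X$. The ratio $\gamma^d/\al^p$ is a power of $q$ whose exponent depends only on $p$ and $k$.}

\prf We have $QYZ=S^d+Q(a_n+b_{n+p})+Q^2a_nb_{n+k}S^{-d}$, and $Q^2a_nb_{n+k}=c_n$ directly from the definitions. The middle coefficient equals $v_n$ because
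\beq
b_n-Qa_n=\be\mu_n\frac{\tau_n\tau_{n+d}}{\tau_{n-k}\tau_{n+p}}=Qb_{n+p}-a_{n-k}.
\label{middle}
\eeq
Here the first equality is (\ref{kbil}), and the second is (\ref{kbil}) with $n$ replaced by $n+d$.

Now take $h_n=\xi^nq^{(2p+d)n^2/(2d^2)}\tau_{n+d}/\tau_n$, with $\xi\neq0$ to be chosen. Then
$Y^*=(\gamma_1S^{-k}+\gamma_2b_nS^{-p})\rho^{-n}$, where
$$
\gamma_1=\frac{h_na_{n-k}\,\rho^{2(n-k)}}{h_{n-k}},\qquad
\gamma_2=\frac{h_n\,\rho^{2(n-p)}}{h_{n-p}\,b_n}.
$$
The tau-functions cancel from both expressions. The coefficients of $n/d^2$ in the exponents of $q$ are $(2p+d)k+d^2+pd-2p^2$ and $(2p+d)p-2p^2-pd$, and both vanish. Hence $\gamma_1=\al\xi^kq^{e_1}$ and $\gamma_2=\xi^pq^{e_2}$, with $e_1,e_2$ depending only on $p,k$. Choosing $\xi^d=\al q^{e_1-e_2}$ makes them equal. Finally, $*$ is an involution that reverses products, so $X=\gamma^{-1}Y^*Y$ is self-adjoint. \done

\statement{Proposition 3}{Suppose that $q^{p^2}$ has finite order $N$, and let $W=Y^{Nd}$. Then $W$, $W^*$ and $X$ commute, they involve only powers of $S^d$, and
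\beq
W+W^*=F_n(X^N),\qquad WW^*=KX^{Nd},
\label{spectral}
\eeq
where $K=\pm\gamma^{Nd}$ and $F_n$ is a polynomial of degree $p$ satisfying
$$
F_{n+d}(x)=F_n(x),\qquad F_{n+k}(x)=F_n(Q^Nx).
$$}

\prf Since $Q^{Nd}=1$, both $W$ and $W^*=\gamma^{Nd}Z^{Nd}$ commute with $Y$ and $Z$. The powers of $S$ in $W$ have exponents $Ndk+jd$ with $0\leq j\leq Nd$. The second equation in (\ref{spectral}) follows from $(ZY)^l=Q^{l(l+1)/2}Y^lZ^l$ with $l=Nd$.

Let $L\neq0$ be any self-adjoint difference operator in powers of $S^d$ that commutes with $X$, and let $u_nS^{jd}$ be its highest term. Self-adjointness gives $j\geq0$, and the highest term of $[L,X]=0$ gives $u_{n+d}=u_n$. So $L-u_nX^j$ has the same properties and lower order. By induction,
$$
W+W^*=\sum_{j=0}^{Np}u^{(j)}_nX^j
$$
with $d$-periodic coefficients, the leading one being a power of $\rho$. This operator commutes with $Y$. Using $XY=QYX$ and $p\equiv k \pmod d$, we get
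$$
\sum_j\big(Q^{-j}u^{(j)}_{n+k}-u^{(j)}_n\big)X^jY=0 .
$$
The operators $X^jY$ have distinct orders and nowhere vanishing leading coefficients, so $u^{(j)}_{n+k}=Q^ju^{(j)}_n$. Iterating $d$ times shows that $u^{(j)}=0$ unless $Q^{jd}=1$, that is, unless $N$ divides $j$. \done

The coefficients of $F_n$ are found recursively from the condition that $F_n(X^N)-W$ contains only negative powers of $S$. They are therefore rational functions of $\al$, $\be$ and the initial data.

\section{Commuting matrices and the product formula}

We now prove Theorem 1, so let $p=2$ and $k=d=1$. Then $\rho=Q=q^{-4}$ and
\beq
a_n=\frac{\al q^{3n+5}}{f_{n+1}},\qquad b_n=q^{2n+1}f_{n-1}f_n,\qquad v_n=a_{n-1}+b_n,\qquad c_n=\al q^{5n}f_n .
\label{abc}
\eeq
In the proof of Lemma 2 we have $e_1=15/2$ and $e_2=5$, which gives $\gamma=\al^2q^{10}$. Thus $K=\delta\al^{2N}$, where $\delta=(-1)^{N-1}q^{2N}=\pm1$.

The polynomial $F=F_n$ is independent of $n$. It is monic, because the leading coefficient of $Y^N$ is $\rho^{Nn+N(N-1)}=1$. To find its constant term, take $\psi\neq0$ with $\psi_{n+2}=-a_n\psi_{n+1}$, so that $Y\psi=X\psi=0$. By (\ref{middle}) and (\ref{abc}),
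$$
(Z\psi)_n=\rho^{1-n}\,\frac{Qb_n-a_{n-3}}{a_{n-2}a_{n-3}}\,\psi_n=\frac{\be}{\al^2q^2}\,\psi_n .
$$
Hence $F(0)\psi=W^*\psi=(\be q^8)^N\psi=\be^N\psi$, and
$$
F(x)=x^2-Hx+\be^N
$$
for a constant $H$.

Fix $r$, and group the indices into blocks $\{Nm+r,\ldots,Nm+r+N-1\}$. Writing $\bS$ for the shift in $m$, we have
$$
X^N=X_m^+\bS+X_m^0+X_m^-\bS^{-1}
$$
with $N\times N$ matrix coefficients. The matrix $X_m^+$ is lower triangular with unit diagonal. The matrix $X_m^-$ is upper triangular, with diagonal entries $\prod_{l=0}^{N-1}c_{n+i-l}$ for $0\leq i<N$, where $n=Nm+r$. Conjugate all operators by the block diagonal matrix $G$ with $G_0=1$, $G_{m+1}=G_mX_m^+$. This turns $X^N$ into
$$
\bS+V_m+D_m\bS^{-1},\qquad V_m=G_mX_m^0G_m^{-1},\qquad D_m=G_mX_m^-G_{m-1}^{-1}.
$$
Put $\Phi_m=\al^{-N}D_m$, so that in particular
\beq
\Phi_0=\al^{-N}X_0^-X_{-1}^+,\qquad \Phi_1=\al^{-N}X_0^+X_1^- .
\label{initial}
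\eeq
Since $\det G_m=1$ and $\ep^4=1$, a telescoping product gives
\beq
\det\Phi_m=\prod_{i,l=0}^{N-1}q^{5(n+i-l)}f_{n+i-l}=\ep^{\,n}\,\frac{\tau_{n+N}\tau_{n-N}}{\tau_n^2},\qquad n=Nm+r .
\label{det}
\eeq
In particular, each $D_m$ is invertible.

\statement{Proposition 4}{The matrices $\Phi_m$ commute with one another. They satisfy the autonomous equation
\beq
\Phi_{m+1}\Phi_m^2\Phi_{m-1}=\al^N\Phi_m+\be^N,
\label{matmap}
\eeq
and its first integral is the scalar $J=\delta H$:
\beq
\Phi_m\Phi_{m+1}+\al^N\big(\Phi_m^{-1}+\Phi_{m+1}^{-1}\big)+\be^N\Phi_m^{-1}\Phi_{m+1}^{-1}=J.
\label{matinv}
\eeq}

\prf The operator $W$ involves only $S^N,\ldots,S^{2N}$, so in block form it involves only $\bS$ and $\bS^2$. Likewise $W^*$ involves only $\bS^{-1}$ and $\bS^{-2}$, and conjugation by $G$ preserves both properties. Expanding $F(\bS+V_m+D_m\bS^{-1})$ in the first equation of (\ref{spectral}) therefore gives
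\beq
D_{m+1}+D_m+F(V_m)=0,
\label{eqa}
\eeq
together with $W=\bS^2+P_m\bS$ and $W^*=E_m\bS^{-1}+D_mD_{m-1}\bS^{-2}$, where
$$
P_m=V_m+V_{m+1}-H,\qquad E_m=V_mD_m+D_mV_{m-1}-HD_m .
$$
The second equation of (\ref{spectral}) now reads
$$
E_{m+2}\,\bS+\big(D_{m+2}D_{m+1}+P_mE_{m+1}\big)+P_mD_{m+1}D_m\,\bS^{-1}=K\big(\bS+V_m+D_m\bS^{-1}\big).
$$
Comparing coefficients, we find for all $m$ that
\beq
E_m=K,\qquad P_{m-1}D_m=K,\qquad D_{m+1}D_m=K(H-V_m).
\label{eqb}
\eeq

Subtracting the first two of these gives $[D_m,V_{m-1}]=0$. As $D_m$ also commutes with $P_{m-1}=KD_m^{-1}$, it commutes with $V_m$. So $D_0$ and $V_0$ generate a commutative algebra. The inverse of a matrix is a polynomial in that matrix, so (\ref{eqa}) and $V_{m-1}+V_m=H+KD_m^{-1}$ show, by induction in both directions, that this algebra contains every $D_m$ and $V_m$.

The last equation in (\ref{eqb}) says that $V_m=\delta(J-\Phi_m\Phi_{m+1})$. Substituting this into (\ref{eqa}) gives (\ref{matinv}). Substituting it into $P_{m-1}D_m=K$ gives
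$$
J=\Phi_{m-1}\Phi_m+\Phi_m\Phi_{m+1}+\al^N\Phi_m^{-1},
$$
and equating the two expressions for $J$ yields (\ref{matmap}). \done

For $N=1$, relations of the form (\ref{eqa}), (\ref{eqb}) are familiar from van der Poorten's continued fraction approach to Somos 4 \cite{vdp,cf}. The point here is that their matrix version forces commutativity.

\medskip\noindent{\bf Proof of Theorem 1.} Choose a basis in which all the $\Phi_m$ are upper triangular, with diagonal entries $\phi_m^{(1)},\ldots,\phi_m^{(N)}$. For each $j$ these form a sequence of non-zero numbers satisfying the scalar versions of (\ref{matmap}) and (\ref{matinv}). Define $s^{(r,j)}$ by $s_{m+1}s_{m-1}/s_m^2=\phi_m^{(j)}$, with any starting values such that
$$
\prod_js_0^{(r,j)}=\tau_r,\qquad \prod_js_1^{(r,j)}=\tau_{r+N}.
$$
Each $s^{(r,j)}$ solves (\ref{bil}) with $a=\al^N$, $b=\be^N$, and its invariant $J=\delta H$ depends on neither $r$ nor $j$. The two sides of (\ref{product}) agree for $m=0,1$. They agree for all $m$ by (\ref{det}), because
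$$
e(m+1,r)-2e(m,r)+e(m-1,r)=Nm+r .
$$
Applying Hone's theorem to each factor gives (\ref{form}).

It remains to check that $E$ is generically non-singular. Its discriminant is
$$
g_2^3-27g_3^2=bJ^4+a^2J^3-8b^2J^2-36a^2bJ+16b^3-27a^4,
$$
so it suffices to show that the rational function $H$ of $f_0,f_1$ is not constant. Let $f_0=f_1=t\to\infty$. By (\ref{qdpi}), the degrees of $f_0,f_1,\ldots$ in $t$ are $1,1,-2,3,-1,-1,3,-2$, repeated with period 8 in both directions. Hence $v_n=O(t^2)$, $c_n=O(t^3)$ and $v_1\sim q^3t^2$, so the diagonal entry $(X^j)_{11}$ is asymptotic to $v_1^j$. The diagonal of $F(X^N)=W+W^*$ vanishes, and therefore
$$
H=\frac{(X^{2N})_{11}+\be^N}{(X^N)_{11}}\sim(q^3t^2)^N,
$$
which is not constant. \done

Sequences with zero terms can be included, provided that the finitely many terms entering (\ref{initial}) are non-zero. Indeed, the terms of both (\ref{qbil}) and (\ref{bil}) are Laurent polynomials in their initial data \cite{fz,hi}, so Proposition 4 for the pair $\Phi_0,\Phi_1$ and the identity (\ref{product}) persist by continuity.

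\section{A hyperelliptic analogue}

It was suggested in \cite{poster} that autonomous bilinear recurrences of order $2g+2$ should be solved by the theta-functions of hyperelliptic curves of genus $g$. For (\ref{kbil}) with $p=g+1$ and $q=1$, such solutions are provided by \cite{fock,bgm}. At a root of unity the genus stays the same, but the order of the theta-function goes up. By a theta-function of order $N$, for a $g\times g$ period matrix $\Omega$, we mean a function of $u\in\C^g$ of the form
$$
\Theta(u)=\sum_{\nu\in\Z^g/N\Z^g}\la_\nu\;\theta\!\begin{bmatrix}\nu/N\\0\end{bmatrix}\!(Nu\,|\,N\Omega),\qquad \la_\nu\in\C .
$$

\statement{Theorem 5}{Let $p=g+1$, and suppose that $q^{p^2}$ has finite order $N$. Given a solution of (\ref{kbil}), take $F=F_0$ and $K$ from Proposition 3, and assume that
\beq
F(0)\neq0\quad\mbox{and}\quad F(x)^2-4Kx^d\ \mbox{ has simple roots.}
\label{generic}
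\eeq
Let $\mathcal C$ be the hyperelliptic curve $y^2=F(x)^2-4Kx^d$ of genus $g$, and let $\ka\in\C^g$ be an Abel image of the difference of its two points at infinity. Then for each $r$ there are non-zero constants $A_r,B_r,C_r$, a vector $z_r\in\C^g$ and a theta-function $\Theta_r$ of order $N$ on $\mathrm{Jac}(\mathcal C)$ such that
\beq
\tau_{Ndm+r}=q^{-(2p+d)\binom{Nm+1}{3}}A_rB_r^{\,m}C_r^{\,m^2}\,\Theta_r(z_r+m\ka)\qquad(m\in\Z).
\label{theta}
\eeq
For each $\be$ and all but finitely many $\al$, the condition (\ref{generic}) holds for generic initial data.}

We use the finite-gap formula of Krichever and Mumford; see \cite[Chapter 1]{ghmt} for a treatment with complex coefficients. Let $L=T+v_j+c_jT^{-1}$, where $T$ is the shift in $j$ and all $c_j\neq0$. Suppose that $L$ commutes with a difference operator $P$ such that $P^2=R(L)$, where $R$ has even degree at least four and simple roots. Then
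\beq
c_j=c\,\frac{\theta(z+(j+1)U)\,\theta(z+(j-1)U)}{\theta(z+jU)^2}
\label{finitegap}
\eeq
for some constant $c$ and vector $z$, and none of these theta values is zero. Here $\theta$ is the Riemann theta-function of the curve $y^2=R(x)$, and $U$ is an Abel image of the difference of its points at infinity.

\medskip\noindent{\bf Proof of Theorem 5.} Since $\gcd(k,d)=1$, Proposition 3 shows that $F_r$ is obtained from $F_0$ by multiplying $x$ by a $d$th root of unity. So we may use $F=F_r$ to define $\mathcal C$.

Restrict all operators to the indices $n=r+dj$. By (\ref{spectral}), $P=W-W^*$ commutes with $X$ and satisfies $P^2=R(X)$, where $R(x)=F(x^N)^2-4Kx^{Nd}$. This polynomial has simple roots by (\ref{generic}). Let $\Gamma$ be the curve $y^2=R(x)$. Comparing (\ref{finitegap}) with the expression (\ref{jacobi}) for $c_n$, we obtain
\beq
\tau_{r+dj}=q^{-(2p+d)\binom{j+1}{3}}\,e^{\ell(j)}\,\theta_\Gamma(z+jU),
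\label{cover}
\eeq
where $\ell$ is a polynomial of degree at most two.

The map $\pi:\Gamma\to\mathcal C$, $(x,y)\mapsto(x^N,y)$, has degree $N$ and is totally ramified at both points at infinity. Hence $NU\equiv\pi^*\ka$ modulo periods, where $\pi^*$ also denotes the linear lift of the pull-back on Jacobians. Under $\pi^*$, the principal polarization of $\mathrm{Jac}(\Gamma)$ pulls back to $N$ times that of $\mathrm{Jac}(\mathcal C)$ \cite[Lemma 12.3.1]{bl}. All line bundles in that class are translates of one another. So $\theta_\Gamma(z+\pi^*u)$ equals $\Theta_r(z_r+u)$, for some $z_r$ and some $\Theta_r$ of order $N$, times the exponential of a polynomial in $u$ of degree at most two. Putting $j=Nm$ in (\ref{cover}) and using the quasi-periodicity of $\theta_\Gamma$ gives (\ref{theta}).

For the last assertion, fix $\be$. The product of $F(0)$ with the discriminant of $F^2-4Kx^d$ is a rational function of $\al$ and the initial data, and we must show that it is not identically zero. For non-zero initial data, each $\tau_n$ is regular and non-zero at $\al=0$. So $F$ is regular there too, while $K\to0$ as $\al\to0$ by Lemma 2.

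At $\al=0$ we have $a_n=0$, so $X=S^d+b_n$ and $W$ is a multiple of $S^{Ndp}$. Since $F_n(X^N)-W$ has no $S^0$ term, $F(b_n^N)=0$ for all $n\equiv r\pmod d$. The recurrence has become $\tau_{n+p}\tau_{n-p}=\be\tau_n^2$, whence
$$
\log\Big|\frac{\tau_n}{\tau_{n-p}}\Big|=\frac np\log|\be|+\eta_n,\qquad
\log|b_n|=\frac dp\log|\be|+\eta_{n+d}-\eta_n,
$$
where $\eta_n$ is a real $p$-periodic sequence that can be prescribed freely. As $\gcd(d,p)=1$, we can arrange for $|b_r|,|b_{r+d}|,\ldots,|b_{r+(p-1)d}|$ to be distinct. Then $F$ has $p$ distinct non-zero roots at $\al=0$.

For small $\al\neq0$, each of the two factors $F(x)\pm2\sqrt{K}x^{d/2}$ has a zero near each of these roots, and the two zeros differ because $Kx^d\neq0$. This gives $2p$ distinct roots of $F^2-4Kx^d$, and $F(0)$ remains non-zero. \done

\section{Other values of $q$}

We return to (\ref{qbil}) and the notation (\ref{abc}). Hone asked in \cite{poster} for a determinant formula for its solutions. For $q=1$, Hankel determinant formulae were obtained by Chang, Hu and Xin \cite{chx} and generalized in \cite{cf}, using the expansion of a function that satisfies a quadratic equation. Lemma 2 leads to a formula for every $q$, in which the quadratic becomes a $q$-difference Riccati equation.

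\statement{Theorem 6}{For any $q\neq0$ and any solution of (\ref{qbil}), define $M_j$ by $M_0=\al f_0$, $u_{-1}=0$ and, for $j\geq0$,
\beq
\begin{aligned}
u_j&=\al q^2f_0^{-1}M_j+q^3f_0f_1\,u_{j-1}+\sum_{i=0}^{j-2}q^{4(j-i)}u_iM_{j-2-i},\\
M_{j+1}&=qf_{-1}f_0\,M_j+u_j .
\end{aligned}
\label{moments}
\eeq
Then for all $n\geq1$,
$$
\tau_n=\frac{\tau_0^{n+1}}{\tau_{-1}^{\,n}\,\al^{n(n+1)/2}\,q^{5(n^3-n)/6}}\;\det\big(M_{i+j}\big)_{i,j=0}^{n-1}.
$$}

\prf Let $R_n(x)=c_nx^{-1}+\cdots$ be the formal series defined by the continued fraction $R_n=c_n/(x-v_n-R_{n+1})$, and write $R=R_0$. Take a sequence $\psi_n\in\C((x^{-1}))$ with $\psi_n/\psi_{n-1}=R_n(x)$, so that $X\psi=x\psi$. By Lemma 2, $\chi=Z\psi$ satisfies
$$
Y\chi=q^4x\,\psi,\qquad X\chi=q^4x\,\chi .
$$
Since $\chi_n=\rho^{1-n}(\psi_{n-1}+\rho b_n\psi_{n-2})$ has the same degree in $x$ as $\psi_{n-2}$, all the ratios $\chi_n/\chi_{n-1}$ are $O(x^{-1})$. They satisfy the recursion for the continued fraction with $x$ replaced by $q^4x$, and so they equal $R_n(q^4x)$.

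Eliminate $\chi_1$ from the equation $(Y\chi)_{-1}=q^4x\psi_{-1}$. Also eliminate $\psi_{-2}$ from the definition of $\chi_0$, using $c_{-1}=Q^2a_{-1}b_0$ and $v_{-1}=Q(a_{-1}+b_1)$. The results are
$$
(q^4x-b_0)\chi_0-c_0\chi_{-1}=x\psi_{-1},\qquad (x-Qb_1)\psi_{-1}-\psi_0=a_{-1}\chi_0 .
$$
Multiplying these and dividing by $\chi_{-1}\psi_{-1}$ gives
$$
\big((q^4x-b_0)R(q^4x)-c_0\big)\big(x-Qb_1-R(x)\big)=a_{-1}\,x\,R(q^4x).
$$
Write $R=\sum_{j\geq0}M_jx^{-j-1}$ and $u_j=M_{j+1}-b_0M_j$. Then $M_0=c_0$, the first bracket is $\sum_{j\geq0}Q^{j+1}u_jx^{-j-1}$, and comparing coefficients of $x^{-j}$ gives (\ref{moments}). The classical formula for the Hankel determinants of a J-fraction \cite[Theorem 11]{kratt} states that
$$
\det(M_{i+j})_{i,j=0}^{n-1}=c_0^nc_1^{n-1}\cdots c_{n-1}.
$$
Substituting $c_i=\al q^{5i}\tau_{i+1}\tau_{i-1}/\tau_i^2$ completes the proof. \done

By contrast, the product formula belongs to roots of unity alone. This is to be expected from Nishioka's work on the irreducibility of qdPI \cite{nishioka}, and there is a short direct argument.

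\statement{Proposition 7}{Suppose that $q$ is not a root of unity, and that the initial data for (\ref{qbil}) are algebraically independent over $\mathbb Q(\al,\be,q)$. Then no subsequence $\tau_{Nm+r}$ with $N\geq1$ is a finite product of solutions of recurrences of the form (\ref{bil}), even up to factors that are roots of unity.}

\prf Suppose that there is such a factorization. We can embed $\mathbb Q(\al,\be,q)$ in a field $\mathbb K$, equal to $\C$ or to $\C_\ell$ for some prime $\ell$, in such a way that $|q|>1$. This is clear for transcendental $q$, and follows from Kronecker's theorem for algebraic $q$. Choose a geometric progression $t_n$ in $\mathbb K$ with $t_n^3=\al q^n$. For a solution of (\ref{qdpi}) in $\mathbb K$, the quantities $w_n=f_n/t_n$ satisfy
$$
w_{n+1}w_nw_{n-1}=1+\frac{\be}{t_n^4w_n},\qquad
\frac{w_{n+2}}{w_{n-1}}=\frac{1+\be t_{n+1}^{-4}w_{n+1}^{-1}}{1+\be t_n^{-4}w_n^{-1}} .
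$$
The series $\sum_{n\geq0}|t_n|^{-4}$ converges. So if $n_0$ is large and $w_{n_0},w_{n_0+1}$ are close to 1, induction gives $\frac12\leq|w_n|\leq2$ for all $n\geq n_0$.

The recurrence is birational, so $\tau_{n_0-1},\ldots,\tau_{n_0+2}$ are algebraically independent. We can therefore extend the embedding to them in such a way that $w_{n_0},w_{n_0+1}$ are close to 1. Extend it further to the countable field generated by all the numbers in the factorization. Then $\log|f_n|=\frac n3\log|q|+O(1)$, and hence
$$
\log|\tau_n|=\frac{n^3}{18}\log|q|+O(n^2)\qquad(n\to+\infty).
$$

On the other hand, Speyer's perfect matching formula \cite{speyer} expresses the $m$th term of any solution of (\ref{bil}) as a sum of $e^{O(m^2)}$ Laurent monomials in the coefficients and initial data, with exponents $O(m^2)$. Each factor thus satisfies $\log|s_m|\leq O(m^2)$, which is a contradiction. \done

\end{document}
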